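# Approximation bounds for byte-pair encoding with overlapping counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byte-pair encoding (BPE) builds a vocabulary by repeatedly merging a most frequent pair of adjacent symbols. Widely used trainers count pairs with overlaps, so the chosen merge may save only half as many symbols as its count suggests. The worst-case approximation ratio of this algorithm was known to lie between $0.38954$ and $0.40407$, and the lower bound relied on a computer check. We prove, without a computer, that on every input and for every budget $k$ the ratio is at least
$$\frac12-\frac{e^{5-\sqrt{33}}}{\sqrt{33}-1}=0.39989\ldots$$
This removes more than two thirds of the gap; the exact constant remains open. Over an alphabet of size $\sigma$ we also prove the bound $\frac12-\frac14e^{\sigma/(2k)-1}$, which shows that near-worst inputs need $\Omega(k)$ letters. Both results follow from one inequality that compares an optimal encoding with BPE stopped at an arbitrary step.

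## 1 Introduction

Byte-pair encoding [4], closely related to the grammar compressor Re-Pair [7], repeatedly replaces a most frequent pair of adjacent symbols with a new symbol. Stopped after $k$ steps, it is a standard way of building the vocabulary of a language model [9]. Its quality is measured by the *saving*, the number of symbols by which the input gets shorter. Maximising the saving of $k$ merges is APX-complete [6], so one asks what fraction of the optimum the greedy choice guarantees.

The answer depends on the meaning of "most frequent": in $zzz$ the pair $zz$ occurs twice but can be replaced only once. If pairs are ranked by replacements, the worst-case ratio is exactly $(1-e^{-2})/2\approx0.4323$ [1, 6]. The subword-nmt and Hugging Face trainers instead rank pairs by occurrences, overlaps included (see [1]). For this rule Baliga, Xie and Byju [1] showed that the worst-case ratio $\rho$ satisfies
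$$0.38954<\rho\le0.40407,$$
and left its value open. From now on, BPE means this version.

**Our contribution.** Let $\mathrm{BPE}_k$ be the saving of $k$ greedy steps and $\mathrm{OPT}_k$ the largest saving of $k$ merges.

**Theorem 1.** *For every input over an alphabet of size $\sigma$, every $k\ge1$ and every way of breaking ties,*
$$\mathrm{BPE}_k\ge\Big(\frac12-\frac{e^{5-\sqrt{33}}}{\sqrt{33}-1}\Big)\mathrm{OPT}_k
\qquad\text{and}\qquad
\mathrm{BPE}_k\ge\Big(\frac12-\frac14e^{\sigma/(2k)-1}\Big)\mathrm{OPT}_k .$$

Hence $0.39989<\rho\le0.40407$, and the gap shrinks from about $0.0145$ to about $0.0042$. We do not improve the upper bound, and we do not claim that our constant is tight.

The second bound exceeds $0.4041$ when $\sigma\le k/12$. The bad inputs of [1] use $\Theta(k)$ letters, and this order is therefore necessary. For bytes and $k\ge32000$ the guarantee is above $0.4076$.

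The proof compares the optimum with a stopped run. Suppose that step $j$ chooses a pair with $c_j$ occurrences and makes $g_j$ replacements. Put
$$a_j=2g_j-c_j,\qquad b_j=c_j-g_j .$$
The difficult steps merge a letter $z$ with itself. Given an optimal solution, we call such a step *tangled* if that solution merges some position lying strictly inside one of the step's runs of $z$, and *plain* otherwise. For a plain step, $m_j$ is the number of optimal rules whose expansion ends with $z$. For all other steps $m_j=0$. Section 2 gives the precise definitions.

**Theorem 2.** *Suppose that BPE makes more than $t\ge0$ steps, and let $c_{t+1}\le\tau\le c_t$, where $c_0=\infty$. Then*
$$\mathrm{OPT}_k\le k\tau+\sum_{j\le t}L_j(\tau),$$
*where, with $x^+=\max(x,0)$,*
$$L_j(\tau)=\begin{cases}2g_j-\tau/2-(\tau-g_j)^+&\text{if step $j$ is tangled,}\\[2pt] 2a_j+\min\{b_j,\;m_j(c_j-\tau)\}&\text{otherwise.}\end{cases}$$

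An expansion has only one last letter, so $\sum_jm_j\le k$. Thus odd runs, on which the count is most misleading, can harm each optimal rule only once.

**Related results.** The study of BPE as an optimisation algorithm began with Zouhar et al. [10]. For replacement counts, Kozma and Voderholzer [6] proved the bounds $1/3$ and $(1-e^{-2})/2$, and the latter was shown to be exact in [1]. For overlapping counts, [1] also proves the ratio $2/5$ against optima whose tokens have at most three letters; in that special case it is slightly better than our first bound. On a fixed alphabet the ratio is at least $1-(2+o(1))/\log_\sigma k$ [2], which gives nothing for $k$ up to about $\sigma^2$.

Several of our tools come from [1]. These are the *shadow* run, which replays only merges of two letters, its rigid windows, and the comparison of runs along alternating paths. Refunds for positions that the optimum leaves unmerged, and the averaging of inequalities over count levels, are also used there. We prove the versions that we need. Our contribution is the inequality of Theorem 2 and the closed-form weights that turn it into Theorem 1.

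Stopping the algorithm, reading its working string as a parsing, and bounding its pairs by the current top frequency is a technique from the entropy analyses of Re-Pair by Navarro and Russo [8] and Gańczorz [5].

## 2 Strings and their encodings

The input is a finite list of strings, possibly with repetitions; a single string is a special case. A *position* is an occurrence of a letter, and positions are numbered from left to right. A *gap* is a pair of consecutive positions of one string. Two gaps are *adjacent* if they share a position.

Initially every position is a *token*. Step $j$ chooses a pair $AB$ of adjacent tokens with the largest number $c_j$ of occurrences, counted with overlaps. It scans the input from left to right and replaces $AB$ by a new symbol wherever this is still possible, making $g_j$ replacements. Each replacement *closes* one gap. Other gaps, and the ends of the strings, are *open*. A position is *single* as long as it is a token by itself.

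We have $\mathrm{BPE}_k=g_1+\dots+g_k$. If no pair is left before $k$ steps are made, BPE is optimal, so we assume that this does not happen.

If $A\ne B$, then $a_j=g_j=c_j$ and $b_j=0$. If $A=B$, we speak of a *self step*. Its *runs* are the maximal sequences of $r\ge2$ consecutive tokens $A$ just before the step. Such a run contributes $r-1$ to $c_j$ and $\lfloor r/2\rfloor$ to $g_j$. So $a_j$ is the number of even runs, $b_j$ is at least the number of odd runs, and $b_j\le c_j/2\le g_j$.

The next facts are known; see [8] for (i) and [1, 3] for (ii).

**Lemma 3.**

1. *We have $c_1\ge c_2\ge\cdots$. No pair is chosen twice, and no step creates an occurrence of a pair of two letters.*
2. *(Isolation.) Let two intervals spell the same string, and let both borders of each be open after $j$ steps. Then the first $j$ steps make the same replacements, at the same offsets, in both.*

An optimal solution is a sequence of at most $k$ *rules*. Each replaces any set of disjoint occurrences of one pair by a new symbol. Our bounds therefore also hold against the weaker optimum that must replace whenever it can.

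We fix an optimal solution and view it as a forest of binary trees whose leaves are the positions. By a *node* we mean an internal node. There are $\mathrm{OPT}_k$ nodes, each labelled by a rule. The *junction* of a node is the gap between its two children. Nodes of one rule span disjoint copies of the same string, its *expansion*, and have their junctions at the same offset.

A *block* is the interval spanned by one tree. Every gap inside a block is the junction of exactly one node. For $p<q$ in one block, the *top* of $[p,q]$ is the lowest common ancestor of $p$ and $q$. Its junction lies in $[p,q]$.

Consider a self step on a letter $z$. A position of one of its runs is *inner* if it is neither first nor last in that run. The step, and the letter $z$, are *tangled* if some inner position has a parent in the forest, and *plain* otherwise. We write $t(z)$ for the index of this step, and $c_z,g_z$ for $c_{t(z)},g_{t(z)}$.

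## 3 Approximation bounds for BPE

In this section we derive Theorem 1 from Theorem 2. We divide all counts and savings by $c_k$, so that $c_j\ge1$ for all $j\le k$. The numbers $m_j$ are not scaled.

For $\tau\ge1$, apply Theorem 2 with $t$ equal to the number of steps that have $c_j>\tau$. All the terms $L_j(\tau)$ are nonnegative, so
$$(\mathrm{OPT}_k-k\tau)^+\le\sum_{j:\,c_j>\tau}L_j(\tau).\tag{1}$$

We average (1) over $\tau$. Let $\mu$ be the measure with an atom of mass $1/4$ at $1$ and density $1/(4\tau^2)$ on $(1,\infty)$. For $x>1$,
$$P(x):=\mu([1,x))=\frac12-\frac1{4x}.$$
With these weights, a step with $b_j=0$ and $c_j>1$ contributes exactly $g_j-\frac12$. Only a plain step can contribute more than $g_j-\frac12$, and its excess per rule is at most
$$\nu=\frac32-\frac1\gamma-\frac\gamma2-\frac{\ln\gamma}4=0.02118\ldots,\qquad\text{where }\gamma=\frac{\sqrt{33}-1}4 .$$

**Lemma 4.** *For every $j\le k$,*
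$$\int_{[1,c_j)}L_j\,d\mu\le g_j-\frac12+\min\Big\{\nu m_j,\frac18\Big\}.$$

*Proof of Theorem 1.* Put $h=\mathrm{OPT}_k/k$. If $h\le1$, then $\mathrm{BPE}_k\ge k/2\ge\mathrm{OPT}_k/2$. So let $h>1$.

We have $\sum_jm_j\le k$, and at most $\sigma$ steps have $m_j>0$. Hence the last terms in Lemma 4 sum to at most $\eta k$, where $\eta=\min\{\nu,\sigma/(8k)\}$. Since $\int(h-\tau)^+d\mu=\int_1^hP(x)\,dx$, integrating (1) gives
$$k\Big(\frac{h-1}2-\frac{\ln h}4\Big)\le\mathrm{BPE}_k-\frac k2+\eta k .$$
Using $\ln y\le y/e$ with $y=he^{4\eta}$, we obtain
$$\frac{\mathrm{BPE}_k}{\mathrm{OPT}_k}\ge\frac12-\frac{\ln h+4\eta}{4h}\ge\frac12-\frac14e^{4\eta-1}.$$
This proves the second bound. The first follows because $2\gamma^2+\gamma=4$ implies $4\nu-1=5-\sqrt{33}-\ln\gamma$. ∎

## 4 Bound for the stopped run

We now fix $t$ and $\tau$ as in Theorem 2 and consider only the first $t$ steps. Unless another moment is named, "single" means single after step $t$.

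The proof has three stages. We first find, for each rule, a set of nodes that share a pair of BPE tokens, and so number at most $\tau$. We then pay for the remaining nodes with weights placed on merged positions. Finally, we show that some rules use less than their allowance $\tau$, and we pass the unused part to the self steps.

### 4.1 Windows

The gap $(i,i+1)$ has *rank* $(j,i)$ if its two letters form the pair chosen in step $j\le t$. Otherwise its rank is $\infty$. A replacement in step $j$ that closes $(i,i+1)$ happens at *time* $(j,i)$. Ranks and times are ordered lexicographically. The scan has the following property.

> **(R)** A gap of finite rank whose positions are both single just before its rank is closed at its rank. Every replacement of two single positions arises in this way.

For an interval $I$, go through its gaps of finite rank in increasing order, and select each one that is not adjacent to a selected gap. Call the selected gaps *dimers*, and denote their set by $N(I)$. Up to translation, it depends only on the string that $I$ spells.

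A set of gaps *dominates* a gap $d$ if $d$ has infinite rank or is adjacent to a member of smaller rank. By induction on rank, $N(I)$ is the unique set of pairwise non-adjacent gaps of finite rank in $I$ that dominates all other gaps of $I$.

An interval $[p,q]$ with $p<q$ is *rigid* if its dimers cover exactly the positions strictly between $p$ and $q$.

**Lemma 5.**

1. *Let $J$ be rigid, and let the interval $I$ contain its interior. Then $N(J)\subseteq N(I)$, and neither the first nor the last gap of $J$ is in $N(I)$.*
2. *The union of two rigid intervals with a common gap is rigid.*

The *window* of a node is the largest rigid interval that contains its junction and lies in its span, if there is one. Its existence and offsets depend only on the rule.

A node is *intact* if it has a window and both ends of the window are single. An intact node is *effective* unless its junction is a dimer of the window that was not closed by a replacement of two single positions.

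Let $E_R$ be the number of effective nodes of a rule $R$. By isolation, their windows consist of the same tokens, and there are at least two tokens in each. Hence
$$E_R\le c_{t+1}\le\tau .$$
A rule is *idle* if $E_R=0$. In particular, a rule without a window is idle.

### 4.2 Frames

Consider a block of length at least two. An end position of the block is *exported* if its first merge closes a gap leading out of the block. We distinguish two kinds of exported positions, and in both we require that the parent has a window.

- A *head* is first in its block and is an inner position of a run of a self step on a letter. That letter is tangled.
- A *tail* is last in its block and is the first position of an odd run of a plain step.

All other exported positions are *dropped*. Let $I$ be the block without its dropped positions, and call $N=N(I)$ the *shadow*.

Lemma 5(1) applies to $I$ and to every rigid interval of the block. If the parent of a position has a window, then that position is an end of the window. This gives the following fact.

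> **(W)** If the parent of a position has a window, then the junction of that parent is not in $N$.

In particular, $N$ covers no head and no tail.

Let $M$ be the set of gaps of the block that were closed by replacements of two single positions. The positions of $I$ fall into three classes:

- those covered by $M$;
- the set $D$ of those first merged with a longer token, across a gap of the block;
- the set $F$ of single positions, heads and tails.

Let $U$ be the set of positions of $I$ that $N$ does not cover.

A position of a gap $d\in N\triangle M$ is an *obstacle* for $d$ if it is in $D$, or if it lies on another gap of $N\triangle M$ of smaller rank. The gap $d$ is *loose* if both its positions are obstacles. Let $\lambda$ be the number of loose gaps. Every difference between $N$ and $M$ can be traced to a position of $D$, which yields the next bound.

**Lemma 6.** $\;2|N|+2|U\setminus F|+\lambda\le2|M|+2|D|$.

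A *frame* is an interval of the block that runs from one position not covered by $N$ to the next. It is *tight* if both its ends are in $F$ and it contains no loose gap. Lemma 6 and the dropped positions will pay for the frames that are not tight. The next lemma deals with tight ones.

**Lemma 7.** *A tight frame is the window of its top. If both its ends are single, then it contains the junction of an effective node. If it starts at a head and ends at a single position, then the rule of its top is idle.*

A tight frame that starts at a head, and whose top has an idle rule, is a *head frame*. Any other tight frame that ends at a tail is a *tail frame*. By Lemma 7, all remaining tight frames have two single ends. A frame belongs to the rule of its top, and $T_R$ denotes the number of tail frames of $R$.

We give each position a weight $w$.

- A position of $D$ has weight $2$.
- A dropped position has weight $1$, and so does the head of a head frame.
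- A position covered by $M$ has weight $1$, unless it is last in its block and lies in $U$.
- All other positions, including those in blocks of length one, have weight $0$.

**Lemma 8.** $\;\mathrm{OPT}_k\le\sum_xw(x)+\sum_R(E_R+T_R)$.

### 4.3 Unused allowances

If $T_R>0$, then the expansion of $R$ ends with a plain letter $y$. We charge up to $c_y-\tau$ of its tail frames to step $t(y)$. The remaining
$$X_R=\big(T_R-(c_y-\tau)\big)^+$$
must fit in the allowance of $R$. We put $X_R=0$ if $T_R=0$. When $R$ is not idle, they fit because tail frames and effective windows look alike just before step $t(y)$.

**Lemma 9.**

1. *If $R$ is not idle, then $E_R+X_R\le\tau$. If moreover its junction is a dimer of its window and spells $zz$ for a tangled letter $z$, then $E_R+X_R\le g_z$.*
2. *If $R$ is idle, then $X_R\le\tau/2$. If moreover $R$ has a head frame, then $X_R=0$.*

Thus the unused allowance $s_R=\tau-E_R-X_R$ is nonnegative, and Lemma 8 gives
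$$\mathrm{OPT}_k\le k\tau+\sum_xw(x)+\sum_R(T_R-X_R)-\sum_Rs_R .\tag{2}$$

We distribute the unused allowances among the letters. A *half* is a payment of $\tau/2$.

- Every idle rule gives a half to the left letter of its junction.
- A rule without a window gives another half to the right letter of its junction.
- A rule with a head frame gives another half to the letter of that head, which is the first letter of its expansion.
- A rule that is not idle gives $s_R$ to the left letter of its junction.

A rule without a window has no tight frames. Together with Lemma 9, this shows that no rule gives more than $s_R$.

The *cost* of step $j$ is the total weight of the positions first merged in it. For a self step on a letter $z$ we subtract what $z$ receives. If $z$ is plain, we also add $T_R-X_R$ for every rule $R$ ending with $z$.

**Lemma 10.** *The cost of step $j\le t$ is at most $L_j(\tau)$.*

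By (2), $\mathrm{OPT}_k$ is at most $k\tau$ plus the sum of the costs. So Lemma 10 proves Theorem 2.

# Appendix

## A Additional material for Section 2

*Proof of Lemma 3.* (1) Let a step replace $AB$ by $C$. No occurrence of $AB$ remains, and every new occurrence of a pair involves $C$. For an old symbol $Y$, the occurrences of $YC$, $CY$ and $CC$ come injectively from occurrences of $YA$, $BY$ and $BA$, respectively. All three claims follow.

(2) We use induction on the steps. No replacement crosses a border of either interval. So the scan reaches the first token of each interval without having used it, and then acts as it would on that interval alone. ∎

## B Proofs for Section 3 (Approximation bounds for BPE)

*Proof of Lemma 4.* We omit the index $j$. If $c=1$, the integral is empty and $g\ge\frac12$. Let $c>1$.

**Steps that are not tangled.** From $c=a+2b$ and $g=a+b$ we get
$$g-\tfrac12=2aP(c)+b\,(1-1/c).$$
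It remains to bound
$$\Delta=\int_{[1,c)}\min\{b,m(c-\tau)\}\,d\mu-b\,(1-1/c).$$
If $m=0$, then $\Delta\le0$. In general, bounding the minimum by $b\le c/2$ gives
$$\Delta\le b\Big(\frac3{4c}-\frac12\Big)\le\Big(\frac38-\frac c4\Big)^+\le\frac18 .$$

For $m>0$, put $d=\min\{b/m,\,c-1\}$. For $\tau\in[1,c)$, the minimum in the integral is $m$ times the length of $\{x\in[c-d,c]:x>\tau\}$. So the integral equals $m\int_{c-d}^cP(x)\,dx$. As $b\ge md$,
$$\Delta\le m\int_1^c\Big(\frac1c-\frac12-\frac1{4x}\Big)^+dx .$$

For $c\le4/3$ the expression in parentheses is nonnegative, and the integral equals $\frac32-\frac1c-\frac c2-\frac14\ln c$. Its derivative is $(4-c-2c^2)/(4c^2)$, so its maximum is $\nu$, attained at $c=\gamma$.

For $c\ge4/3$ the integral is at most $(c-1)\big(\frac3{4c}-\frac12\big)^+$. This function is non-increasing on $[4/3,\infty)$, and at $4/3$ it equals $1/48<\nu$. Hence $\Delta\le\nu m$.

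**Tangled steps.** Put $r=g/c\in[\frac12,1]$. Since $2gP(c)=g-r/2$, we must show that
$$H:=4\int_{[1,c)}\Big(\frac\tau2+(\tau-g)^+\Big)d\mu\ge2-2r .$$

If $g\ge1$, then $c\ge1/r$, and
$$H=\tfrac12\ln c-\ln r+r-\tfrac12\ge r-\tfrac32\ln r-\tfrac12 .$$
The function $3r-\frac32\ln r$ increases on $[\frac12,1]$, and at $\frac12$ it equals $\frac32(1+\ln2)>\frac52$. This gives the claim.

If $g\le1$, then $1\le c\le1/r$, and
$$H=\tfrac32+\tfrac32\ln c-2rc+r .$$
For fixed $r$ this expression is concave in $c$. At $c=1$ it equals $\frac32-r\ge2-2r$. At $c=1/r$ it equals $r-\frac32\ln r-\frac12$, which was bounded above. ∎

## C Proofs for Section 4 (Bound for the stopped run)

### C.1 Windows

*Proof of Lemma 5.* (1) Suppose that $N(J)\setminus N(I)$ is nonempty, and let $d$ be its member of smallest rank. Both positions of $d$ are interior to $J$, so $d$ is a gap of $I$. Hence $d$ is adjacent to some $f\in N(I)$ of smaller rank. The gap $f$ lies in $J$ and is not in $N(J)$, so it is adjacent to some $d'\in N(J)$ of still smaller rank. By the choice of $d$ we have $d'\in N(I)$, which contradicts $f\in N(I)$.

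If $J$ has only one gap, that gap has infinite rank. Otherwise its first and last gaps are adjacent to members of $N(J)\subseteq N(I)$. In neither case are they in $N(I)$.

(2) The claim is trivial for nested intervals. Otherwise they are $[p,q]$ and $[p',q']$ with $p<p'<q<q'$. By (1), $N([p,q'])$ contains the dimers of both. These cover all positions except $p$ and $q'$, so no further gap can be selected. ∎

### C.2 Frames

We use the following observation.

> **(O)** If a position $x$ of a gap $d\in N$ is merged before the rank of $d$, then $d\notin M$ and $x$ is an obstacle for $d$. In particular, a gap of $N$ that is closed before its rank is loose.

Indeed, $d\notin M$ by (R). Since $N$ covers $x$, the position $x$ is not exported. So either $x\in D$, or $x$ lies on a gap of $M$ of smaller rank. That gap is adjacent to $d$, and hence is not in $N$.

It follows that *every gap of $N\triangle M$ has an obstacle*. For a gap of $N\setminus M$, use (R) and (O). A gap of $M\setminus N$ is adjacent to a gap of $N$ of smaller rank, and the latter cannot be in $M$.

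*Proof of Lemma 6.* We have $|I|=2|N|+|U|=2|M|+|D|+|F|$. Therefore
$$2|N|+2|U\setminus F|=2|M|+|D|+|U\triangle F|,$$
and it suffices to show that $|U\triangle F|+\lambda\le|D|$.

Split $N\triangle M$ into maximal paths of consecutive gaps. A position on no path is covered by both $N$ and $M$ or by neither. It lies in $U\triangle F$ exactly when it lies in $D$.

Now take a path with $\ell$ gaps, of which $\lambda'$ are loose, and with $\delta$ of its two ends in $D$. Each of its $\ell-1$ interior positions is covered by both $N$ and $M$. Such a position is in none of $D,U,F$, and it is an obstacle for exactly one gap. Counting obstacles gives
$$\ell-1+\delta=\ell+\lambda',$$
so $\delta=1+\lambda'$.

An end of the path is covered by exactly one of $N$ and $M$. It lies in $U\triangle F$ exactly when it is not in $D$. So the path contributes $2-\delta+\lambda'=1$ to $|U\triangle F|+\lambda$, and $\delta\ge1$ to $|D|$. ∎

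The next lemma is needed for both Lemma 7 and Lemma 9.

**Lemma 11.** *Let $u$ and $u'$ be nodes of the same rule. Suppose that the window of $u$ starts at a head with letter $z$, and the window of $u'$ starts at a single position. Then the last position of at least one of the two windows is merged before step $t(z)$.*

*Proof.* Suppose not. Then all four ends are single after $t(z)-1$ steps, so by isolation the two windows consist of the same tokens at that moment. A head is an inner position of a run, so both windows then begin with two single letters $z$. Step $t(z)$ therefore merges the first position of the window of $u'$ with one of its neighbours, a contradiction. ∎

*Proof of Lemma 7.* A tight frame lies in $I$, and $N$ does not cover its ends. So a member of $N$ adjacent to a gap of the frame lies in the frame. Hence the members of $N$ in the frame dominate its other gaps, and the frame is rigid. The window of its top therefore contains it. By Lemma 5(1), neither end of the frame can be interior to that window, so the two coincide.

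If the frame starts at a head and ends at a single position, then Lemma 11 shows that the rule has no intact node. So the rule is idle.

Now suppose that both ends are single, so that the top is intact. Let $v$ be any intact node that is not effective and whose window $W$ lies in the frame. We show that $v$ has an intact proper descendant whose window lies in $W$. Repeating this gives the required effective node.

*A single position inside $W$.* The junction $f_0$ of $v$ lies in $N\setminus M$ and is not loose, so exactly one of its positions is an obstacle. Assume that it is the right one; the other case is the mirror image. Let $p$ be the first position of $W$.

Follow the path of $N\triangle M$ from $f_0$ to the left, through gaps $f_0,f_1,\dots,f_h$, to its end $x$. The first gap of $W$ is in neither $N$ nor $M$. So $x>p$, and all these gaps lie in $W$ and are not loose.

If the left position of $f_i$ is not an obstacle for $f_i$, and $i<h$, then $f_{i+1}$ has larger rank than $f_i$. That position is then an obstacle for $f_{i+1}$, so the left position of $f_{i+1}$ is not. By induction, the ranks increase from $f_0$ to $f_h$, and $x\notin D$.

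The position $x$ is interior to $W$, so $N$ covers it. Being an end of the path, it is not covered by $M$, and $f_h\in N$. It is neither a head nor a tail, so it is single.

*The interval $[p,x]$ is rigid.* The positions strictly between $p$ and $x$ are paired among themselves by $N$. These dimers dominate every other gap of $[p,x]$, except possibly $d=(x-1,x)$.

Suppose that $d$ has finite rank. Since $x$ is single, (R) shows that $x-1$ was merged to the left before the rank of $d$. So $x-1\ne p$, and the dimer $d'=(x-2,x-1)$ was closed before the rank of $d$. By (O), it was not closed before its own rank. Thus $d'$ has smaller rank than $d$, and $d$ is dominated.

*The interval $[p,x]$ is a window.* Its top $v'$ lies in the left subtree of $v$. Let $W'\supseteq[p,x]$ be the window of $v'$. By Lemma 5(2) and the maximality of $W$, we have $W'\subseteq W$. So $W'=[p,q]$, where $q\ge x$ and $q$ is not to the right of the left position of $f_0$.

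Suppose that $q>x$. The last gap of $W'$ is not in $N$, so it is some $f_i$ with $i<h$. It has finite rank, and its only neighbour in $W'$ is $f_{i+1}$, which has larger rank. It is therefore not dominated in $W'$, a contradiction. Hence $W'=[p,x]$, and $v'$ is intact. ∎

*Proof of Lemma 8.* Consider a block of length at least two in which $n$ positions are not covered by $N$. It has $2|N|+n-1$ nodes and $(n-1)^+$ frames.

A frame that is not tight contains a loose gap, or has a dropped end, or has an end in $U\setminus F$. A gap lies in at most one frame. A position is an end of at most two frames, and of at most one if it is an end of the block.

Let $\varepsilon=1$ if the last position of the block is in $U$ and covered by $M$, and let $\varepsilon=0$ otherwise. The number of nodes is then at most
$$2|N|+\lambda+2|U\setminus F|-\varepsilon+\#\{\text{dropped positions}\}+\#\{\text{tight frames}\}.$$
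By Lemma 6, this is at most
$$2|M|+2|D|-\varepsilon+\#\{\text{dropped positions}\}+\#\{\text{tight frames}\}.$$

The first four terms, together with the head frames, equal the total weight of the block. Over all blocks there are $\sum_RT_R$ tail frames. Distinct frames share no gap, so by Lemma 7 there are at most $\sum_RE_R$ other tight frames. ∎

### C.3 Unused allowances

*Proof of Lemma 9.* Whenever $T_R>0$, let $y$ be the last letter of $R$.

(1) We already know that $E_R\le\tau$. Under the additional assumption, step $t(z)$ closes the junction of every effective node, so $E_R\le g_z$. We may therefore assume that $X_R>0$, in which case
$$E_R+X_R=E_R+T_R-c_y+\tau .$$

If a tail frame of $R$ starts at a head, apply Lemma 11 to its top and to an effective node of $R$. It shows that step $t(y)$ precedes the step that merges the head. So both ends of every tail frame of $R$ are single after $t(y)-1$ steps. By isolation, the $E_R+T_R$ disjoint windows consist of the same tokens at that moment. Hence $E_R+T_R\le c_y$, which gives $E_R+X_R\le\tau$.

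For the second claim, note that $y\ne z$, since $y$ is plain. If $t(z)<t(y)$, then by isolation each of these windows contains a replacement of step $t(z)$. So $E_R+X_R\le E_R+T_R\le g_z$.

If $t(y)<t(z)$, then after $t(y)-1$ steps their junctions are disjoint occurrences of $zz$. At most $g_z$ of them survive until step $t(z)$, since $g_z$ is the largest number of disjoint occurrences at that step. At most $c_y-c_z$ occurrences of $zz$ disappear in between. Thus $E_R+T_R\le g_z+c_y-c_z$, and the claim follows from $\tau\le c_z$.

(2) Assume that $T_R>0$. Each tail frame of $R$ ends at the start of a different odd run of $y$. So $T_R\le c_y/2$, and $X_R\le(\tau-c_y/2)^+\le\tau/2$.

Suppose that $R$ has a head frame, with head letter $z$. That frame ends at a single position or at a tail with letter $y$. Since $R$ is idle, all its tail frames start at single positions. Lemma 11 now gives $t(y)<t(z)$.

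By isolation, after $t(y)-1$ steps every tail frame of $R$ begins with two single letters $z$, as the head frame does. This occurrence of $zz$ disappears before step $t(z)$, because its first position stays single. Hence $T_R\le c_y-c_z\le c_y-\tau$, and $X_R=0$. ∎

To find halves for a tangled letter, we use one more lemma.

**Lemma 12.** *Let $z$ be a letter with $t(z)\le t$. Let the junction of a node $v$ consist of positions $x,x'$, in either order, both with letter $z$. Suppose that $v$ has a window and that $x$ is one of its ends. Then the parent of $x'$ is a proper descendant of $v$, its junction is the other gap at $x'$, and it has no window.*

*Proof.* The junction of $v$ has finite rank, so it is not the whole window. Thus $x'$ is interior to the window, and its other gap $d$ is a dimer of the window. The gap $d$ lies in the span of $v$, so it is the junction of a proper descendant of $v$. Of the two nodes whose junctions contain $x'$, the lower one is the parent of $x'$. Finally, $d\in N$ by Lemma 5(1), so this parent has no window by (W). ∎

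*Proof of Lemma 10.* We omit the index $j$.

**Steps that are not self steps on a letter.** A replacement is the first merge of two positions of weight at most $1$ each, or of one position of weight at most $2$, or of no position. So a step that merges two different symbols costs at most $2g=2a$. A self step on a longer token is the first merge of no position, and costs $0$.

**A plain step on a letter $y$.** Inner positions form blocks of length one and have weight $0$. The ends of even runs have total weight at most $2a$. The last position of an odd run is not merged in this step.

There are at most $b$ first positions of odd runs, and each is last in its block. Each is of one of three kinds:

- a block of length one, with weight $0$;
- a tail, with weight $0$, which ends at most one tail frame;
- a dropped position, with weight $1$, whose parent has no window.

So their weights and the terms $T_R-X_R$ sum to at most $b$.

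If none of them is dropped, this sum is also at most $m(c-\tau)$, because $T_R-X_R\le c-\tau$ for each rule. If one is dropped, the rule of its parent ends with $y$ and gives $y$ a half. Then $m\ge1$, and
$$b-\tau/2\le(c-\tau)/2\le m(c-\tau).$$
In both cases the cost is at most $2a+\min\{b,m(c-\tau)\}$.

**A tangled step on a letter $z$.** The positions merged in this step have total weight at most $2g$. Since $g\ge c/2\ge\tau/2$, we have $(\tau-g)^+\le\tau/2$. So we are done if $z$ receives two halves. Assume that it receives at most one.

The parent of an inner position has junction $zz$. If it had no window, it would give $z$ two halves. So every such parent has a window.

Choose an inner position $x$ that has a parent. If possible, choose it so that both gaps at $x$ lie inside its block. Apply Lemma 12 to the parent of $x$. It yields a rule $R_0$ that has no window, has a neighbour of $x$ as a child, and gives $z$ a half. It remains to save a further $(\tau-g)^+$.

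*Case 1: both gaps at $x$ lie inside its block.* One of them is the junction of the parent of $x$. Let $v$ be the node whose junction is the other, and let $R$ be its rule. The junction of $R$ is $zz$. Its expansion is longer than that of $R_0$, so $R\ne R_0$. Hence $R$ is not idle, as otherwise it would give $z$ a second half.

Suppose that the junction of $v$ is not a dimer of its window. By (W) and Lemma 5(1), the other gap at $x$ is not one either. So $x$ is an end of this window. Lemma 12, applied to $v$, yields a rule without a window that has the other neighbour of $x$ as a child. One of the two neighbours is the left position of its parent's junction, and the other is the right position. So this is a second half for $z$, even if the rule is $R_0$ again. This contradicts our assumption.

Therefore the junction of $v$ is a dimer of its window. By Lemma 9(1), $R$ gives $z$ the amount $s_R\ge(\tau-g)^+$.

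*Case 2: no inner position has both gaps inside its block.* Consider the inner positions that this step merges with their left neighbours. A run of length $r$ has $\lfloor(r-1)/2\rfloor$ of them, so there are exactly $b$ in total. Each has weight $0$:

- This is clear if it forms a block of length one.
- If it is last in a longer block, then it is covered by $M$, and it lies in $U$ by (W).
- If it is first in a longer block, then it is a head. It does not start a head frame: the rule of such a frame has a window, so it differs from $R_0$ and would give $z$ a second half.

So the total weight is at most $2g-b$, and $b=c-g\ge(\tau-g)^+$.

In both cases the cost is at most $2g-\tau/2-(\tau-g)^+$. ∎
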